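# Solutions without symmetry and of lowest possible index for some semilinear elliptic equations on the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge3$ we construct a positive radial polynomial $w$ such that the equation $-\Delta u=wu^3$ on the disk, with zero boundary values, has a solution of Morse index $k$ whose modulus has no symmetry at all. By a theorem of Pacella and Weth, this is impossible for $k\le2$. The construction works for every subcritical power and in every dimension $N\ge2$, where it gives solutions of every index $k\ge N+1$ that are not axially symmetric. The proofs do not use a computer.

## 1. Introduction

We study the Dirichlet problem
$$-\Delta u=wf(u),\qquad u|_{\partial\Omega}=0,\qquad f(u)=|u|^{p-1}u,\tag{1.1}$$
where $\Omega$ is the unit ball in $\mathbb R^N$, $N\ge2$, and the weight $w\ge0$ is radial. We assume throughout that $p>1$, and that $p<(N+2)/(N-2)$ if $N\ge3$. The equation is invariant under $O(N)$ and under $u\mapsto-u$. The question is how much of this symmetry a solution of given Morse index can lose.

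The answer for the disk is the following.

**Theorem 1.1.** *Let $N=2$, $p>1$ and $k\ge3$. There is a positive radial polynomial $w$ for which (1.1) has a classical solution $u$ of Morse index $k$, such that $|u|$ is invariant under no nontrivial rotation and under no reflection. If $p$ is an odd integer, then $u$ is real analytic.*

The closest earlier result is due to Arioli and Koch [1]. For $p=3$ they gave a computer-assisted proof that some positive radial polynomial admits a solution of index $2$ whose modulus has no rotation symmetry; see also [2,3]. Their solution retains a reflection symmetry, as it must by the following theorem of Pacella and Weth [4]: if $p\ge2$, then every classical solution of index at most $N$ is invariant under all orthogonal maps that fix some axis, and is monotone in the polar angle. So for $p\ge2$, and in particular for the cubic equation, **the range $k\ge3$ in Theorem 1.1 is optimal**. Gladiali [5] expected the index bound $2$ to be optimal in planar symmetry theorems of this type.

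The Morse index of $u$ is the largest dimension of a subspace of $H^1_0(\Omega)$ on which the second derivative of
$$J_w(u)=\int_\Omega\Big[\tfrac12|\nabla u|^2-wF(u)\Big]dx,\qquad F(u)=\frac{|u|^{p+1}}{p+1},\tag{1.2}$$
is negative definite. We write $\Sigma(u)$ for the group of all $R\in O(N)$ with $|u|\circ R=|u|$. We regard $O(N-2)$ as the group of orthogonal maps that fix the $(x_1,x_2)$-plane pointwise. It is trivial if $N=2$, so Theorem 1.1 is a special case of the next result.

**Theorem 1.2.** *Let $N\ge2$ and $k\ge N+1$. There is a positive radial polynomial $w$ for which (1.1) has a classical solution $u$ of Morse index $k$ with $\Sigma(u)=O(N-2)$.*

Thus, for $p\ge2$, a solution of index $k$ without an axis of symmetry exists for some positive radial polynomial weight if and only if $k\ge N+1$. The same construction covers the two remaining indices on the disk, and extends the theorem of [1] to all powers.

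**Theorem 1.3.** *Let $N=2$, $p>1$ and $k\in\{1,2\}$. There is a positive radial polynomial $w$ for which (1.1) has a classical solution $u$ of Morse index $k$, such that $|u|$ is invariant under no nontrivial rotation.*

Non-radial solutions of index $1$ are known for Hénon weights [6,1]. For $w=1$ and large $p$, the least energy nodal solution on the disk has index $2$ and is odd under a reflection [7]. Solutions of a Schrödinger equation in the plane with many bumps and no symmetry were constructed in [8]. I know of no earlier solution of index $3$ on the disk without symmetry. Two questions are not settled here: whether the bound $N+1$ is optimal when $p<2$, and whether the group $O(N-2)$ can be reduced further at index $N+1$ when $N\ge3$.

Our starting point is a singular weight for which (1.1) is invariant under the Möbius group of the ball. This equation has a family of solutions of index $1$, called bubbles, one centered at each point. Bubbles near the boundary interact like point charges, with like signs attracting. The size of a charge depends on the distance of the bubble from the boundary, and a small change of the weight lets us prescribe it.

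To get index $3$ on the disk, we need a local energy minimum for three unequal charges. Charges with signs $+,-,+$ and suitable sizes have a whole ray of equilibria. We add a weak circular layer to the weight, which carries no bubble but draws the three charges together. A slight excess of the negative charge pushes them apart, and the balance produces a local minimum on the ray. Higher indices are obtained by adding small bumps at the origin.

The passage from charges to solutions is a Lyapunov–Schmidt reduction in the spirit of [12,13]. For the bubbles and their interactions, see [9,10,11].

## 2. Weighted norms

Let $H=H^1_0(\Omega)$, with $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and norm $\|\cdot\|$. For a function $\mu\ge0$ define
$$|u|_\mu=\Big(\int\mu|u|^{p+1}\Big)^{1/(p+1)},\qquad S_\mu=\sup_{\|u\|=1}|u|_\mu .$$
If $S_\mu<\infty$, then $J_\mu$ is of class $C^2$. Its gradient is $u-G_\mu(u)$ and its Hessian is $I-K_\mu(u)$, where
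$$G_\mu(u)=(-\Delta)^{-1}[\mu f(u)],\qquad K_\mu(u)\phi=(-\Delta)^{-1}[\mu f'(u)\phi].$$
The quantity
$$\operatorname{osc}_\mu(u,\phi)=\sup_{\|\psi\|=1}\int\mu\,|f'(u+\phi)-f'(u)|\,\psi^2$$
increases with $\mu$ and bounds $\|K_\mu(u+\phi)-K_\mu(u)\|$. Put $\sigma=\min(1,p-1)$ and $L=|u|_\mu+|\phi|_\mu$. Hölder's inequality gives
$$\begin{aligned}
\|G_\mu(u)\|&\le S_\mu|u|_\mu^p,&\qquad\|G_\mu(u+\phi)-G_\mu(u)\|&\le pS_\mu L^{p-1}|\phi|_\mu,\\
\|K_\mu(u)\phi\|&\le pS_\mu|u|_\mu^{p-1}|\phi|_\mu,&\operatorname{osc}_\mu(u,\phi)&\le CS_\mu^2L^{p-1-\sigma}|\phi|_\mu^\sigma .
\end{aligned}\tag{2.1}$$

Our reference weight is
$$w_0(x)=\Big(\frac2{1-|x|^2}\Big)^\beta,\qquad\beta=N-\frac{(N-2)(p+1)}2\in(0,2].$$
We call $w$ *admissible* if it is radial and $0\le w\le Cw_0$ for some $C$.

**Lemma 2.1.** *We have $S_{w_0}<\infty$, and the radial subspace of $H$ embeds compactly in $L^{p+1}(w_0dx)$. If $w$ is admissible and $u\in H$, then $K_w(u)$ is compact.*

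**Proof.** On a Whitney cube $Q$ of side $\ell$, Sobolev's inequality and scaling give
$$\Big(\int_Qw_0|u|^{p+1}\Big)^{2/(p+1)}\le C\int_Q\big(|\nabla u|^2+\ell^{-2}u^2\big).$$
Summing and using Hardy's inequality yields $S_{w_0}<\infty$. A radial function satisfies $|u(r)|\le C\|u\|(1-r)^{1/2}$ for $r\ge\frac12$, and $w_0(1-r)^{(p+1)/2}$ is integrable. Together with Rellich's theorem this gives the compact embedding. By (2.1), $K_w(u)$ is the norm limit of the compact operators obtained by restricting $w$ to smaller balls. ∎

The next lemma provides the bumps at the origin. They are versions of Moser's functions [17] for $N=2$, and of the Sobolev extremals for $N\ge3$.

**Lemma 2.2.** *There are bounded radial weights $\nu_j\ge0$, radial functions $e_j\in H$, and a number $\lambda_1<1$, such that, as $j\to\infty$:*

1. *$\|e_j\|\to1$, $e_j\rightharpoonup0$, and $\|e_j-G_{\nu_j}(e_j)\|\to0$;*
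2. *$S_{\nu_j}$ is bounded, and $|\phi|_{\nu_j}\to0$ for every $\phi\in H$;*
3. *$\langle K_{\nu_j}(e_j)\phi,\phi\rangle\le\lambda_1\|\phi\|^2$ for all $\phi\perp e_j$, if $j$ is large.*

**Proof.** Let $N=2$, and let $\chi_j$ be the uniform probability density on $\{|x|<1/j\}$. Put
$$g_j=(-\Delta)^{-1}\chi_j,\qquad\ell_j=\|g_j\|,\qquad e_j=g_j/\ell_j,\qquad\nu_j=\ell_j^{-1}\chi_je_j^{-p}.$$
Then $e_j=G_{\nu_j}(e_j)$. On the support of $\chi_j$, both $g_j$ and $\ell_j^2=\int\chi_jg_j$ equal $(2\pi)^{-1}\log j+O(1)$. So $\nu_j\le C\ell_j^{-p-1}\chi_j$. Since $\int\chi_j\phi=\ell_j\langle\phi,e_j\rangle$, testing with bounded $\phi$ shows that $e_j\rightharpoonup0$. The scale invariant Poincaré–Sobolev inequality on the small disk gives
$$|\phi|_{\nu_j}\le C\big(|\langle\phi,e_j\rangle|+\ell_j^{-1}\|\phi\|\big).$$
This implies 2 and 3.

Let $N\ge3$ and $p_*=(N+2)/(N-2)$. Let $\Phi$ be the positive multiple of $(1+|x|^2)^{1-N/2}$ with unit Dirichlet integral on $\mathbb R^N$. It solves $-\Delta\Phi=C_N\Phi^{p_*}$. Put
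$$\Phi_j(x)=j^{N/2-1}\Phi(jx),\qquad e_j=\Phi_j-\Phi_j|_{\partial\Omega},\qquad\nu_j=C_N\Phi_j^{p_*-p}.$$
The $\nu_j$ are bounded in the dual of $L^{(p_*+1)/(p+1)}$ and tend to zero almost everywhere, hence weakly. This gives 2. Property 1 follows because $-\Delta e_j=\nu_j\Phi_j^p$ and $\Phi_j-e_j$ is a constant that tends to zero. The two lowest eigenvalues of the conformal Laplacian on $S^N$ have ratio $p_*$. By stereographic projection, $C_N\int\Phi_j^{p_*-1}\phi^2\le\|\phi\|^2/p_*$ for $\phi\perp e_j$. This gives 3 with $\lambda_1=p/p_*$. ∎

We also need the following bound. If $A_1,\dots,A_n$ are nonnegative operators of norm at most $\lambda$, then
$$\Big\|\sum A_i\Big\|\le\lambda+\delta^{1/2},\qquad\delta=\sum_{i\ne j}\|A_iA_j\|.\tag{2.2}$$
Indeed, the sum $A$ satisfies $A^2\le\lambda A+\delta$.

## 3. Hyperbolic bubbles

For $\xi\in\Omega$ define
$$M_\xi(x)=\frac{(1-|\xi|^2)(x-\xi)-|x-\xi|^2\xi}{[x,\xi]^2},\qquad[x,\xi]^2=1-2x\cdot\xi+|x|^2|\xi|^2 .$$
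This is a Möbius automorphism of $\Omega$ with inverse $M_{-\xi}$; see [16]. Its conformal factor is
$$|M_\xi'(x)|=\frac{1-|\xi|^2}{[x,\xi]^2}=\frac{1-|M_\xi(x)|^2}{1-|x|^2}.\tag{3.1}$$
The operator $\mathcal M_\xi u=|M_\xi'|^{(N-2)/2}u\circ M_\xi$ is unitary on $H$. By (3.1) and the choice of $\beta$, it preserves $J_{w_0}$.

By Lemma 2.1, the quotient $\|u\|/|u|_{w_0}$ has a minimizer $U\ge0$ among radial functions. We normalize it so that $-\Delta U=w_0U^p$. Then $U$ is smooth and positive in $\Omega$. The *bubble* centered at $\xi$ is the solution $U_\xi=\mathcal M_\xi U$. Since $U$ is radial,
$$\mathcal M_\xi^{-1}U_{\xi'}=U_{M_\xi(\xi')}.\tag{3.2}$$

The next two lemmas are essentially known [9,10]. We include proofs that cover all our cases. The argument for radial nondegeneracy follows ideas from [14,15].

**Lemma 3.1.** *We have $U'(r)<0$ for $0<r<1$. The function $U/(1-r^2)$ extends continuously to $\overline\Omega$, with a boundary value $c_0>0$. The map $\xi\mapsto U_\xi\in H$ is smooth.*

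**Proof.** We have $-r^{N-1}U'(r)=\int_0^rs^{N-1}w_0U^p\,ds$. Since $\beta\le2$, a bound $U=O((1-r)^\alpha)$ implies the same bound for any exponent below $\min(1,\alpha p)$. Starting from $\alpha=\frac12$, we reach $\alpha p>1$ in finitely many steps. So the integral converges at $r=1$, which proves the first two claims.

Write $U=\tilde U(s)$ with $s=1-r^2$. Differentiating the equation shows inductively that all functions $(s\partial_s)^i\tilde U$ are Lipschitz and vanish at $s=0$. By (3.1), each $\xi$-derivative of $U_\xi$ is a combination of these functions, evaluated at $s=|M_\xi'(x)|(1-|x|^2)$, with coefficients that are smooth on $\overline\Omega$. This proves the last claim. ∎

A direct computation gives
$$Z_j:=\partial_{\xi_j}U_\xi\big|_{\xi=0}=\big[(N-2)rU-(1-r^2)U'\big]\frac{x_j}r .$$

**Lemma 3.2.** *The operator $K_0=K_{w_0}(U)$ satisfies $K_0U=pU$ and $K_0Z_j=Z_j$. On the orthogonal complement of $U,Z_1,\dots,Z_N$ it has norm $\lambda_0<1$.*

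**Proof.** The two identities follow from the equation and its Möbius invariance. Decompose $H$ into spherical harmonics. The radial factor of $Z_j$ is positive. So in degree one, $1$ is the largest eigenvalue and is simple for the radial problem. In higher degrees, the largest eigenvalue is strictly smaller. By the minimality of $U$, we have $K_0\le1$ on radial functions orthogonal to $U$. Since $K_0$ is compact, it remains to exclude a radial $\phi\ne0$ with $K_0\phi=\phi$.

Such a $\phi$ would be a second radial eigenfunction, so it would change sign exactly once. Use the variable $t=\int_r^1s^{1-N}ds\in(0,\infty)$, with a dot for $d/dt$. Then $-\ddot U=WU^p$, where $W=r^{2N-2}w_0$. We have $\int_0^\infty WU^p\phi\,dt=0$ and
$$\dot\phi U-\phi\dot U=(p-1)\int_t^\infty WU^p\phi\,dt .$$
The right side has no zero in $(0,\infty)$, so $\phi/U$ is strictly monotone.

Let $\chi=\frac{p+3}2+t\dot W/W$. The function $\psi=t\dot U-U/2$ belongs to $H$, and
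$$-\ddot\psi-pWU^{p-1}\psi=\chi WU^p,\qquad\frac d{dt}\Big[t\dot U^2-U\dot U+\frac{2tWU^{p+1}}{p+1}\Big]=\frac{2\chi WU^{p+1}}{p+1}.$$
The bracket tends to zero as $t\to0$ and as $t\to\infty$. Hence
$$\int_0^\infty\chi WU^p\phi\,dt=0,\qquad\int_0^\infty\chi WU^{p+1}\,dt=0.\tag{3.3}$$
If $N=2$, then $\chi=\frac{p+3}2-2t\coth t$ is strictly monotone. If $N\ge3$, then
$$(N-2)(1-r^2)\chi=-\beta-\beta r^2+(2N-2)r^{N-2}-(2N-2-2\beta)r^N .$$
By Descartes' rule, this polynomial has at most two positive roots, and one of them is $r=1$. In both cases, (3.3) shows that $\chi$ changes sign at exactly one point $t_1$. Then $\chi WU^{p+1}\big[\phi/U-(\phi/U)(t_1)\big]$ has a fixed sign and a nonzero integral. This contradicts (3.3). ∎

For $|\zeta|=1$, let $P_\zeta(x)=(1-|x|^2)|x-\zeta|^{-N}$ be the Poisson kernel. Its mean over each sphere $|x|=r<1$ is $1$. Define
$$\delta(\xi)=c_0(1-|\xi|^2)^{N/2},\qquad\kappa=c_0^{-1}\int w_0U^p,\qquad m=1+\frac\sigma{2N}.$$

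**Lemma 3.3.** *Let $\xi=|\xi|\zeta$ and $\xi'=|\xi'|\zeta'$ approach $\partial\Omega$, with $|\zeta-\zeta'|$ bounded below. Then $U_\xi/\delta(\xi)-P_\zeta\to0$ locally uniformly in $\Omega$, and*
$$\langle U_\xi,U_{\xi'}\rangle=(\kappa+o(1))\frac{\delta(\xi)\delta(\xi')}{|\zeta-\zeta'|^N},\qquad\int w_0U_\xi^{p+1-m}U_{\xi'}^m=O\big(\delta(\xi)^m\delta(\xi')^m\big).$$

**Proof.** Write $U=(1-|x|^2)C_0(x)$. By (3.1),
$$U_\xi(x)=C_0(M_\xi(x))\,(1-|\xi|^2)^{N/2}\,\frac{1-|x|^2}{[x,\xi]^N}.$$
This gives the first claim. Since $[x,\xi]\ge|\xi||x-\zeta|$, it also gives $U_\xi\le C\delta(\xi)P_\zeta$.

By (3.2), we may replace the pair $(\xi,\xi')$ by $(0,\xi'')$, where $\xi''=M_\xi(\xi')$ and
$$\delta(\xi'')=c_0^{-1}\delta(\xi)\delta(\xi')[\xi,\xi']^{-N}.$$
Since $\int w_0U^pP_\zeta=\int w_0U^p<\infty$, dominated convergence applied to $\langle U,U_{\xi''}\rangle=\int w_0U^pU_{\xi''}$ proves the second claim. The third follows from $P_\zeta\le C(1-r)^{1-N}$, which gives
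$$\int w_0U^{p+1-m}P_\zeta^m\le C\int_0^1(1-r)^{p-\beta-N(m-1)}dr<\infty.\qquad∎$$

## 4. Main steps in the proof

In this section we reduce the three theorems to Proposition 4.6 below, which is proved in Sections 5 and 6.

Let $H^s\subset H$ be the subspace of $O(N-2)$-invariant functions, and let $H^a$ be its orthogonal complement. If $w$ is admissible and $u\in H^s$, then $G_w(u)\in H^s$, and $K_w(u)$ leaves both subspaces invariant. Fix $c>0$ such that $p>1+2c$ and $\lambda_0,\lambda_1<1-2c$.

**Definition 4.1.** Let $D$ be a compact subset of a manifold. Let $z\mapsto V_z$ be a smooth immersion of a neighborhood of $D$ into $H^s$, with tangent spaces $T_z$. We call $(V,D)$ a *$(k,l)$-trap of radius $\rho$* for an admissible weight $w$ if there is $\eta<c\rho/2$ such that the following hold for all $z\in D$ and $\|\phi\|\le\rho$. All inequalities are required to hold with a uniform positive margin.

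- **(a)** $\|V_z-G_w(V_z)\|<\eta$.
- **(b)** $\operatorname{osc}_w(V_z,\phi)<c/2$.
- **(c)** There is an orthogonal splitting $H=T_z\oplus X_z\oplus X_z'\oplus Y_z$, continuous in $z$, with $X_z\subset H^s$ of dimension $k$ and $X'_z\subset H^a$ of dimension $l$. For unit vectors $\psi$, the number $\langle K_w(V_z)\psi,\psi\rangle$ is larger than $1+c$ on $X_z$ and smaller than $1-c$ on $Y_z$.
- **(d)** In some coordinates near $z$, the matrix $\langle\partial_iV,\partial_jV\rangle-\langle\phi,\partial_i\partial_jV\rangle$ is invertible at $z$.
- **(e)** $\min_{\partial D}J_w(V)-\min_DJ_w(V)>4\eta^2/c$.

**Lemma 4.2.** *Given such a trap, $J_w$ has a critical point $u\in H^s$ with $\|u-V_z\|\le\rho$ for some $z\in D$. Its index on $H^s$ is $k$. On $H^a$, the sum of its index and nullity is at most $l$.*

**Proof.** Write $J=J_w$. Let $\Pi_z$ be the orthogonal projection onto $E_z=H^s\ominus T_z$, and let $A_z$ be the compression of $I-K_w(V_z)$ to $E_z$. For $x\in X_z$ and $y\in Y_z\cap H^s$, condition (c) gives
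$$\langle A_z(x+y),y-x\rangle\ge c\|x+y\|^2.$$
So $\|A_z^{-1}\|\le1/c$. By (a) and (b), the map
$$\phi\mapsto\phi-A_z^{-1}\Pi_z\nabla J(V_z+\phi)$$
is a $\frac12$-contraction of the ball of radius $\rho$ in $E_z$. Its fixed point satisfies $\|\phi_z\|\le2\eta/c<\rho$, and it is $C^1$ in $z$ by the implicit function theorem. Put $u_z=V_z+\phi_z$. Then $\nabla J(u_z)\in T_z$.

The function $g(s)=J(V_z+s\phi_z)$ has $g'(1)=0$. Hence
$$|g(1)-g(0)|=\Big|\tfrac12g'(0)+\int_0^1(\tfrac12-s)\big(g''(s)-g''(0)\big)ds\Big|\le\frac\eta2\|\phi_z\|+\frac c8\|\phi_z\|^2\le\frac{2\eta^2}c .$$
By (e), $J(u_z)$ attains its minimum over $D$ at an interior point $z$. Let $u=u_z$ at this point.

Differentiating $\langle\phi_z,\partial_jV\rangle=0$ shows that $\langle\partial_iu_z,\partial_jV\rangle$ is the matrix in (d). So the vectors $\partial_iu_z$ span a complement $T'$ of $E_z$ in $H^s$. The derivative $DJ(u)$ vanishes on $E_z$ and on $T'$, so $u$ is a critical point.

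Differentiating $\Pi_z\nabla J(u_z)=0$ shows that $T'$ and $E_z$ are orthogonal for the form $D^2J(u)$. This form is nonnegative on $T'$, by minimality and Taylor's formula. By (b) and (c), it is negative definite on $X_z$ and positive definite on $Y_z$. Both claims about the index follow. ∎

**Lemma 4.3.** *A trap for an admissible weight is also a trap, of the same type and radius, for some positive radial polynomial.*

**Proof.** First replace $w$ by $w_j=\min(w,j)$. Condition (b) is monotone in the weight, and (d) does not involve the weight. Since $|V_z|_{w-w_j}\to0$ uniformly on $D$, conditions (a), (c) and (e) persist for large $j$, by (2.1).

A bounded radial weight $w\ge0$ can be approximated in $L^s$, for any $s<\infty$, by polynomials $w'$ in $|x|^2$ that are positive on $\overline\Omega$. For large $s$ we have $S_{|w-w'|}^{p+1}\le C\|w-w'\|_{L^s}$, since $p$ is subcritical. So all conditions persist again. ∎

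**Lemma 4.4.** *Let $(V,D)$ be a $(k,l)$-trap for $w$. There are radial functions $e\in H$, with $|e|_{w_0}$ arbitrarily small, such that $(V+e,D)$ is a $(k+1,l)$-trap of the same radius for some admissible weight.*

**Proof.** Take $e=Ae_j$ and $w'=w+A^{1-p}\nu_j$, where $A$ is large and then $j\to\infty$. By Lemmas 2.1 and 2.2, we have $|e_j|_{w_0}\to0$, and $|V_z|_{\nu_j}\to0$ uniformly on $D$. By (2.1),
$$\operatorname{osc}_{w'}(V_z+e,\phi)\le\operatorname{osc}_w(V_z,\phi)+o(1)+\operatorname{osc}_{\nu_j}(e_j+V_z/A,\phi/A).$$
The last term is $O(A^{-\sigma})$, uniformly in $j$. Fix $A$ so large that (b) holds for large $j$. With $K_j=K_{\nu_j}(e_j)$, we have uniformly on $D$
$$\begin{aligned}
\nabla J_{w'}(V_z+e)&=\nabla J_w(V_z)+o(1),\\
J_{w'}(V_z+e)&=J_w(V_z)+A^2J_{\nu_j}(e_j)+o(1),\\
K_{w'}(V_z+e)&=K_w(V_z)+K_j+o(1).
\end{aligned}$$
This gives (a) and (e). Condition (d) is unchanged.

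For (c), enlarge $X_z$ by the projection of $e_j$ onto $Y_z$, which equals $e_j+o(1)$, and replace $Y_z$ by $Y_z\cap e_j^\perp$. We have $K_w(V_z)e_j\to0$ and $K_je_j=pe_j+o(1)$, and $K_j\to0$ strongly. This gives the lower bound on the enlarged space.

For the upper bound, compress $K_w(V_z)$ to $Y_z$ and $K_j$ to $e_j^\perp$. Both compressions have norm less than $1-c$, with a uniform margin. The first ranges over a norm-compact set of compact operators, and the second tends to zero strongly. So their product tends to zero in norm, and (2.2) applies. ∎

**Lemma 4.5.** *Let $w$ be a radial polynomial, and let $u\in H^s$ be a classical solution of (1.1) with $\Sigma(u)=O(N-2)$. Suppose that its index and nullity on $H^a$ add up to at most $3(N-2)$. Then its index on $H^a$ is $N-2$.*

**Proof.** We may assume $N\ge3$. For $i=1,2$ and $j\ge3$, the function $x_i\partial_ju-x_j\partial_iu$ lies in the kernel of $\mathcal L=-\Delta-wf'(u)$. It is odd in $x_j$, so it belongs to $H^a$. These $2(N-2)$ functions are linearly independent, since otherwise $u$ would be invariant under a one-parameter group not contained in $O(N-2)$. So the index on $H^a$ is at most $N-2$.

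For each $j\ge3$, zero is a Dirichlet eigenvalue of $\mathcal L$ on the half ball $\{x_j>0\}$, of multiplicity at least two. The lowest eigenvalue is simple, so it is negative. Its eigenfunction extends to an eigenfunction on $\Omega$ that is odd in $x_j$ and even in the other variables among $x_3,\dots,x_N$. This gives $N-2$ independent eigenfunctions in $H^a$ with negative eigenvalues. ∎

**Proposition 4.6.** *Let $n\in\{1,2,3\}$. Some admissible weight has an $(n,n(N-2))$-trap $(V,D)$, of some radius $\rho$, with the following property. If $u\in H^s$ and $|u-V_z|_{w_0}\le(S_{w_0}+1)\rho$ for some $z\in D$, then $\Sigma(u)$ fixes a nonzero vector, and $\Sigma(u)=O(N-2)$ if $n=3$.*

**Proof of Theorems 1.1, 1.2 and 1.3.** Let $k\ge N+1$, and start with the trap for $n=3$. Apply Lemma 4.4 exactly $k-N-1$ times, so that the sum $e$ of the added functions satisfies $|e|_{w_0}\le\rho$. Then apply Lemmas 4.3 and 4.2. We obtain a solution $u$ for a positive radial polynomial weight, with index $k-N+2$ on $H^s$ and with $\Sigma(u)=O(N-2)$. By elliptic regularity it is classical, and it is real analytic if $p$ is an odd integer. By Lemma 4.5 its total index is $k$.

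For Theorem 1.3, take $n=k$ and apply Lemmas 4.3 and 4.2. Here $H^s=H$, and a nontrivial rotation of the plane fixes no nonzero vector. ∎

## 5. Point charges

For small $\tau>0$, define the layer weight
$$\mu_\tau=\tau w_0\mathbf 1_{\{\tau\le1-|x|\le2\tau\}}.$$
Given charges $q\in\mathbb R^n$ and distinct points $\zeta_i=(\cos\theta_i,\sin\theta_i,0,\dots,0)$, let $h=\tau^{N/2}\sum q_iP_{\zeta_i}$ and
$$\mathcal E_\tau(q,\theta)=-\kappa\tau^N\sum_{i<j}\frac{q_iq_j}{|\zeta_i-\zeta_j|^N}-\int\mu_\tau F(h).\tag{5.1}$$
On the layer we have $P_\zeta\le C\tau^{1-N}$, and $P_\zeta$ has spherical means $1$. Hence, for bounded $q$ and all $\theta$,
$$S_{\mu_\tau}^{p+1}\le C\tau,\qquad|h|_{\mu_\tau}^{p+1}\le C\tau.\tag{5.2}$$

**Lemma 5.1.** *Let $n\in\{1,2,3\}$. There are $\gamma>0$ and $\bar q\in\mathbb R^n$, with nonzero entries of distinct moduli, such that the following holds. For all small $\tau$ there are charges $q^\tau=\bar q+O(\tau)$ and a compact set $\Theta\subset\mathbb T^n$ of configurations of distinct points with*
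$$\min_{\partial\Theta}\mathcal E_\tau(q^\tau,\cdot)\ge\min_\Theta\mathcal E_\tau(q^\tau,\cdot)+\gamma\tau .\tag{5.3}$$
*If $n=3$, then $\zeta_1$ and $\zeta_2$ are linearly independent on $\Theta$.*

**Proof.** For $n=1$ take $q^\tau=1$ and $\Theta=\mathbb T$, whose boundary is empty. For $n=2$ take $q^\tau=(1,-2)$ and $\Theta=\{|\zeta_1-\zeta_2|\ge\tau\}$. The energy is then $2\kappa+O(\tau)$ on $\partial\Theta$, and $O(\tau)$ at antipodal points.

For $n=3$ take
$$\bar q=(3^{N+1},\,-2^{N+1},\,6^{N+1}),\qquad q^\tau=\bar q-(0,\alpha\tau,0),$$
with $\alpha>0$ to be chosen. Write $\theta_1=\theta_2-\tau a$ and $\theta_3=\theta_2+\tau b$. The energy does not depend on $\theta_2$. We claim that, uniformly for $(a,b)$ in compact subsets of $(0,\infty)^2$,
$$\mathcal E_\tau(q^\tau,\theta)=\mathcal E^0(a,b)+\tau\mathcal E^1(a,b)+o(\tau),\tag{5.4}$$
where
$$\mathcal E^0=\kappa\,6^{N+1}\Big[\frac1{a^N}+\frac{2^{N+1}}{b^N}-\frac{3^{N+1}}{(a+b)^N}\Big],\qquad\mathcal E^1=\kappa\alpha\Big[\frac{\bar q_1}{a^N}+\frac{\bar q_3}{b^N}\Big]-\Psi(a,b),$$
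$$\Psi(a,b)=\int_1^2\!\!\int_{\mathbb R^{N-1}}F\Big(\sum_i\frac{2y\,\bar q_i}{(y^2+|v-v_i|^2)^{N/2}}\Big)\,dv\,\frac{dy}{y^\beta}.$$
Here $v_1,v_2,v_3$ are the points $-a,0,b$ on the first coordinate axis.

For the pair terms in (5.1), the claim holds because chords and arcs agree up to a factor $1+O(\tau^2)$. In the layer integral, put $|x|=1-\tau y$, and use normal coordinates $\tau v$ for $x/|x|$ around $\zeta_2$. Apart from the factor $\tau$ in $\mu_\tau$, the resulting power of $\tau$ is $-\beta+N+(1-N/2)(p+1)=0$. The rescaled integrand converges locally uniformly and is bounded by $C(1+|v|)^{-N(p+1)}$. This proves (5.4).

Strict convexity of $s\mapsto s^{-N}$ gives
$$a^{-N}+2(b/2)^{-N}\ge3\big((a+b)/3\big)^{-N}.$$
So $\mathcal E^0\ge0$, with equality exactly on the ray $b=2a$.

The function $\Psi$ is continuous and bounded. For some constant $C'>0$,
$$\lim_{s\to0}\Psi(s,2s)=C'\Big|\sum\bar q_i\Big|^{p+1},\qquad\lim_{s\to\infty}\Psi(s,2s)=C'\sum|\bar q_i|^{p+1}.$$
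The first limit is the larger one, because $p+1>2$ and
$$\Big(\sum\bar q_i\Big)^2-\sum\bar q_i^2=2\cdot6^{N+1}(3^{N+1}-2^{N+1}-1)>0 .$$
Choose $s_1<s_2$ with $\Psi(s_1,2s_1)>\Psi(s_2,2s_2)$, and write $\varphi(s)=\mathcal E^1(s,2s)$. Fix $\alpha>0$ so small that $\varphi(s_1)<\varphi(s_2)$. Since $\varphi(s)\to\infty$ as $s\to0$, there is $s_0<s_1$ with $\varphi(s_0)>\varphi(s_1)$. Define $\gamma$ by
$$3\gamma=\min\{\varphi(s_0),\varphi(s_2)\}-\varphi(s_1).$$

Let $\Theta$ be given by $s_0\le a\le s_2$ and $a\le b\le3a$, with $\theta_2$ arbitrary. At $(s_1,2s_1)$ the energy is $\tau\varphi(s_1)+o(\tau)$. The boundary of the $(a,b)$-region meets the ray in two points. Near these points $\mathcal E^1\ge\varphi(s_1)+2\gamma$, and on the rest of the boundary $\mathcal E^0$ has a positive lower bound. So (5.3) follows from (5.4). ∎

## 6. Estimates for sums of bubbles

We now prove Proposition 4.6. The parameters are chosen in this order: a small $\tau$, a neighborhood $Q$ of $q^\tau$, a large $\Lambda$, and a small $\varepsilon$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\varepsilon\to0$ with the other parameters fixed, and are uniform in $z$. The constants $C$ and $C_1$ are independent of all these parameters.

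**The approximate solutions.** For $z=(q,\theta)$, define points $\xi_i=|\xi_i|\zeta_i$ by $\delta(\xi_i)=\varepsilon\tau^{N/2}|q_i|$, and put
$$V_z=\sum_{i=1}^n\operatorname{sgn}(q_i)\,U_{\xi_i}\in H^s .$$
By Lemma 3.3, $V_z/\varepsilon\to h$ uniformly on the support of $\mu_\tau$.

For real numbers $s_1,\dots,s_n$ with sum $s$, let $\Xi_d=\sum_{i\ne j}|s_i|^{p+1-d}|s_j|^d$. Expanding around the term of largest modulus gives
$$\Big|F(s)-\sum F(s_i)-\sum_{i\ne j}f(s_i)s_j\Big|\le C\,\Xi_m,$$
$$\Big|f(s)-\sum f(s_i)\Big|^{\frac{p+1}p}+\Big|f'(s)-\sum f'(s_i)\Big|^{\frac{p+1}{p-1}}\le C\,\Xi_1 .$$
We apply these bounds to the terms of $V_z$. By Lemma 3.3, $\int w_0\Xi_d=O(\varepsilon^{2d})$ for $d=1$ and $d=m>1$. Using Hölder's inequality and the equation for $U_{\xi_i}$, we obtain
$$J_{w_0}(V_z)=nJ_{w_0}(U)-\varepsilon^2\kappa\tau^N\sum_{i<j}\frac{q_iq_j}{|\zeta_i-\zeta_j|^N}+o(\varepsilon^2),\tag{6.1}$$
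$$\|V_z-G_{w_0}(V_z)\|=O\big(\varepsilon^{2p/(p+1)}\big)=o(\varepsilon),\tag{6.2}$$
$$K_{w_0}(V_z)=\sum_i\mathcal M_{\xi_i}K_0\mathcal M_{\xi_i}^{-1}+o(1).\tag{6.3}$$
We also get $\int w_0|F(V_z)-\sum F(U_{\xi_i})|=o(1)$.

**The weight.** Let $g$ be a real trigonometric polynomial, with arbitrary real frequencies. Define the bounded radial function
$$g_\varepsilon(x)=g\Big(\log\frac{\delta(x)}{\varepsilon\tau^{N/2}}\Big).$$
For $\psi\in C(\overline\Omega)$, substitute $x=M_{-\xi_i}(y)$ in the term that involves $U_{\xi_i}$. By (3.1) and dominated convergence,
$$\int w_0g_\varepsilon F(V_z)\psi=\sum_i\hat g(\log|q_i|)\,\psi(\zeta_i)+o(1),\tag{6.4}$$
where
$$\hat g(s)=\int w_0(y)F(U(y))\;g\Big(s+\frac N2\log\frac{1-|y|^2}{|y-\zeta|^2}\Big)dy .$$
This function does not depend on the unit vector $\zeta$. The map $g\mapsto\hat g$ multiplies $e^{i\omega s}$ by a number that is continuous in $\omega$ and positive at $\omega=0$. So every real trigonometric polynomial with sufficiently small frequencies has the form $\hat g$, with $g$ real.

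For a small $\omega>0$, choose $g$ such that
$$-\hat g(s)=\Gamma(s):=\prod_{i=1}^n\sin^2\big(\omega(s-\log|q_i^\tau|)\big),$$
and define
$$w=w_0\,(1+\Lambda\varepsilon^2g_\varepsilon)+\varepsilon^{1-p}\mu_\tau .$$
This weight is admissible for small $\varepsilon$. By (6.1) and (6.4),
$$J_w(V_z)=nJ_{w_0}(U)+\varepsilon^2\Big[\mathcal E_\tau(q,\theta)+\Lambda\sum_i\Gamma(\log|q_i|)\Big]+o(\varepsilon^2).\tag{6.5}$$

Let $Q$ be a closed ball centered at $q^\tau$, of radius at most $1$, so small that:

- the moduli $|q_i|$ are nonzero and distinct on $Q$;
- $\sum_i\Gamma(\log|q_i|)$ vanishes on $Q$ only at $q^\tau$;
- $|\mathcal E_\tau(q,\theta)-\mathcal E_\tau(q^\tau,\theta)|\le\gamma\tau/4$ on $Q\times\Theta$.

Put $D=Q\times\Theta$ and $\rho=\varepsilon$. By (5.3) and (6.5), if $\Lambda$ is large and $\varepsilon$ is small, then
$$\min_{\partial D}J_w(V)-\min_DJ_w(V)\ge\tfrac12\gamma\tau\varepsilon^2 .\tag{6.6}$$

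**Conditions (a), (b) and (e).** Write $\mu=\varepsilon^{1-p}\mu_\tau$. By homogeneity,
$$G_\mu(V_z)=\varepsilon G_{\mu_\tau}(V_z/\varepsilon),\qquad K_\mu(V_z)=K_{\mu_\tau}(V_z/\varepsilon),\qquad\operatorname{osc}_\mu(V_z,\phi)=\operatorname{osc}_{\mu_\tau}(V_z/\varepsilon,\phi/\varepsilon).$$
So (2.1) and (5.2) give, for $\|\phi\|\le\varepsilon$ and small $\varepsilon$,
$$\|G_\mu(V_z)\|\le C\tau\varepsilon,\qquad\|K_\mu(V_z)\|+\operatorname{osc}_\mu(V_z,\phi)\le C\tau.\tag{6.7}$$
The term $\Lambda\varepsilon^2w_0g_\varepsilon$ contributes $O(\varepsilon^2)$ to each of these quantities, and $\operatorname{osc}_{w_0}(V_z,\phi)=O(\varepsilon^\sigma)$.

Together with (6.2), this proves (a) with $\eta=C_1\tau\varepsilon$. If $\tau$ is small, then (b) holds, $\eta<c\rho/2$, and
$$4\eta^2/c=4C_1^2\tau^2\varepsilon^2/c<\tfrac12\gamma\tau\varepsilon^2 .$$
By (6.6), this proves (e).

**Conditions (c) and (d).** Near a given $z$, parametrize the $i$-th center as $M_{-\xi_i}(y_i)$, with $y_i$ in the $(x_1,x_2)$-plane. By (3.2), $V=\sum_i\pm\mathcal M_{\xi_i}U_{y_i}$. So $T_z$ is spanned by the vectors $\mathcal M_{\xi_i}Z_j$ with $j\le2$.

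For $i\ne i'$, the operators $\mathcal M_{\xi_i}^{-1}\mathcal M_{\xi_{i'}}$ tend weakly to zero. Indeed, $\mathcal M_{\xi_i}$ moves any compact support towards $\zeta_i$. Hence the vectors $\mathcal M_{\xi_i}U$ and $\mathcal M_{\xi_i}Z_j$ are asymptotically orthogonal. At $y=0$, the Gram matrix of the first derivatives of $V$ tends to $\|Z_1\|^2I$, and the second derivatives stay bounded. So $V$ is an immersion, and (d) holds.

Let $X_z$ be the projection onto $T_z^\perp$ of the span of the $U_{\xi_i}$. Let $X_z'$ be the span of the $\mathcal M_{\xi_i}Z_j$ with $j\ge3$, and let $Y_z$ be the orthogonal complement of $T_z\oplus X_z\oplus X_z'$. By (6.3) and (6.7), the quadratic form of $K_w(V_z)$ is at least $p-o(1)$ on unit vectors of $X_z$.

On $Y_z$, we may replace $K_0$ in (6.3) by its part $\mathcal R$ on the complement of $U,Z_1,\dots,Z_N$. This operator is compact and has norm $\lambda_0$. By compactness, the operators $\mathcal M_{\xi_i}\mathcal R\mathcal M_{\xi_i}^{-1}$ have pairwise products that tend to zero in norm. By (2.2) and (6.7), the form is at most $\lambda_0+C\tau+o(1)$ on unit vectors of $Y_z$. This proves (c) for small $\tau$.

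**The symmetry group.** Let $u\in H^s$ satisfy $|u-V_z|_{w_0}\le(S_{w_0}+1)\varepsilon$. Choose a second trigonometric polynomial $g^*$ with $\widehat{g^*}(s)=2+\sin(\omega^*s)$. Take $\omega^*>0$ so small that the numbers $m_i=\widehat{g^*}(\log|q_i|)>0$ are distinct for every $q\in Q$.

The signed measure $w_0g^*_\varepsilon F(u)\,dx$ is invariant under $\Sigma(u)$. By (6.4), its difference from $\sum_im_i\delta_{\zeta_i}$ tends weakly to zero. Consider any sequence $\varepsilon\to0$, with corresponding $z$, $u$, and $R\in\Sigma(u)$. Along a subsequence, $z$ and $R$ converge. The limit of $R$ preserves a measure with $n$ atoms of distinct masses, so it fixes each atom. Consequently
$$\sup_{R\in\Sigma(u)}|R\zeta_i-\zeta_i|=o(1),$$
uniformly in $z$ and $u$.

Averaging $R\zeta_i$ over the compact group $\Sigma(u)$ gives a fixed vector $\bar\zeta_i=\zeta_i+o(1)$. In particular $\bar\zeta_1\ne0$ for small $\varepsilon$. If $n=3$, then $\bar\zeta_1$ and $\bar\zeta_2$ are linearly independent for small $\varepsilon$. They are fixed by $O(N-2)\subset\Sigma(u)$, so they span the $(x_1,x_2)$-plane. Hence $\Sigma(u)$ fixes this plane pointwise, and $\Sigma(u)=O(N-2)$. This completes the proof of Proposition 4.6. ∎
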